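# Nonlinear embeddings of operator spaces: equivalences, separable examples and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Chávez-Domínguez and Sinclair found a nonseparable operator space that embeds almost completely isometrically, but not real-linearly, into another operator space. We strengthen this to equivalences and settle the separable case. Separable examples exist for moduli of continuity arbitrarily close to Lipschitz, but there are no separable Lipschitz examples. For separable spaces, the critical order of distortion at matrix level $n$ is $\sqrt n$ for embeddings and $n$ for bijections.

## 1. Introduction

Operator spaces are complex and nonzero. For a map $f:X\to Y$, let $f_n:M_n(X)\to M_n(Y)$ be its entrywise amplification, and put
$$L_n(f)=\operatorname{Lip}(f_n),\qquad D_n(f)=L_n(f)L_n(f^{-1}).$$
In the second formula $f$ is injective and $f^{-1}$ is defined on $f(X)$. Both quantities are nondecreasing in $n$. An *$\mathbb R$-embedding* is a bounded real-linear map that is bounded below.

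A sequence $(f^n:X\to Y)_n$ is an *almost complete (a.c.) Lipschitz embedding* if $\sup_nD_n(f^n)<\infty$. It is an *a.c. $\mathbb R$-embedding* if, in addition, each $f^n$ is real-linear. It is *a.c. isometric* if each $f^n_n$ is an isometry, and *a.c. coarse* if the $f^n_n$ are coarse embeddings with common moduli. When the $f^n$ are bijections, we speak of *equivalences*.

### Previous results

Braga and Chávez-Domínguez [BC] proved that a single map with equi-coarse amplifications is real-affine, and introduced the almost complete notions. The main theorem of Braga, Chávez-Domínguez and Sinclair [BCS, Theorem 1.4] gives a nonseparable $X$ that embeds a.c. isometrically into some $Y$ but does not $\mathbb R$-embed into $Y$.

For separable $X$, they obtain an a.c. $\mathbb R$-embedding in two cases: from an a.c. isometric embedding, and from an a.c. Lipschitz embedding into a dual space [BCS, Theorems 1.5 and 1.6].

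Braga [B] and Braga–Oikhberg [BO] point out three limitations of the main theorem:

- the spaces are nonseparable;
- the maps are not equivalences;
- the linear obstruction already occurs at the Banach space level.

They remove these limitations for a weaker notion, in which $f^n_n$ is controlled only on the ball of radius $n$ ([B, Theorem 1.7], [BO, Theorem 1.4]). Other variants of the Lipschitz condition are studied in [BC2, CD].

For Banach spaces, OpenAI [O] recently constructed separable spaces that are Lipschitz equivalent but not isomorphic. Tanaka [T] obtained such a pair at Lipschitz distance one.

### New results

Our first theorem removes all three limitations, with global estimates. A *gauge* is a continuous increasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$, $\omega(t)/t$ is nonincreasing, and $\omega(t)=t$ for $t\ge1$. It is *nontrivial* if $\omega(t)/t\to\infty$ as $t\to0$. An example is $t(1+\log^+(1/t))$.

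**Theorem 1.** *Let $\omega$ be either a nontrivial gauge or the gauge $\omega(t)=t$. There are operator spaces $X,Y$, separable in the first case and of density $\aleph_1$ in the second, with the following properties.*

*(a) For all $n$ and $\varepsilon>0$ there is a bijection $\Phi:X\to Y$ such that*
$$\big|\,\|\Phi_np-\Phi_np'\|-\|p-p'\|\,\big|\le\varepsilon\,\omega(\|p-p'\|)\qquad(p,p'\in M_n(X)),$$
*and $\Phi^{-1}$ satisfies the same estimate.*

*(b) For all $n$ and $\varepsilon>0$ there is a map $\Gamma:X\to Y$ such that*
$$\|p-p'\|\le\|\Gamma_np-\Gamma_np'\|\le\max\{\|p-p'\|,\ \varepsilon\,\omega(\|p-p'\|)\}.$$

*(c) $X$ does not $\mathbb R$-embed into $Y$.*

*For each $k\in\mathbb N$ there is also a pair, of the same density, satisfying (a), (b) and:*

*(c′) There is a complex-linear bijection $X\to Y$ whose $k$-th amplification is an isometry, but every $\mathbb R$-embedding $T:X\to Y$ satisfies $D_n(T)\ge k^{-1}\sqrt{n/2}$ for all $n$.*

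For $\omega(t)=t$, parts (b) and (c) recover [BCS, Theorem 1.4], and (a) adds an a.c. Lipschitz equivalence with distortions tending to one. For a nontrivial gauge we obtain separable, globally a.c. coarsely equivalent spaces. This contains the two cited theorems of [B] and [BO].

The next theorem shows that no example can be both separable and Lipschitz, whatever the distortion bound.

**Theorem 2.** *(a) Let $X$ be separable and $Y$ arbitrary. Suppose that $f^n:X\to Y$ satisfy $D_n(f^n)\le D$ for all $n$. Then for all $m$ and $\varepsilon>0$ there is an $\mathbb R$-embedding $S:X\to Y$ with $D_m(S)\le D+\varepsilon$. If the $f^n$ are onto, $S$ can be chosen onto.*

*(b) If an arbitrary operator space embeds a.c. coarsely into a dual operator space, then it a.c. $\mathbb R$-embeds into that space.*

Part (a) removes the duality assumption from [BCS, Theorem 1.6]. It also gives a positive answer to the almost complete version of the separable Lipschitz isomorphism problem, in contrast with [O, T]. Part (b) removes both separability and the Lipschitz assumption from [BCS, Theorem 1.6].

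Finally, we determine how fast the distortion must grow for separable examples to appear.

**Theorem 3.** *(a) If $X$ is separable and $f:X\to Y$ satisfies $D_n(f)<\sqrt{n/8}$ for one $n$, then $X$ $\mathbb R$-embeds into $Y$.*

*(b) There is a separable $C^*$-algebra $A$ into which $\ell_2$ does not $\mathbb R$-embed, with the following property. If $X$ is the row space $R$, the column space $C$, or $OH$, then for every $n$ there is $f:X\to A$ with $D_n(f)\le16\sqrt n$.*

*(c) If $X$ is separable and a bijection $f:X\to Y$ satisfies $D_n(f)<n/40$ for one $n$, then $X$ and $Y$ are real-linearly isomorphic.*

*(d) There are separable operator spaces $X,Y$ that are not real-linearly isomorphic, and a bijection $f:X\to Y$ with $D_n(f)=O(n)$.*

Thus the least $n$-th distortion of $OH$ in $A$ lies between $\sqrt{n/8}$ and $16\sqrt n$. Part (d) uses the construction in the preprint [O], which is stated precisely in Section 6. Nothing else here depends on that preprint.

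## 2. Preliminaries

For $a=[a_{ij}]\in M_n(X)$,
$$\max_{i,j}\|a_{ij}\|\le\|a\|\le\Big(\sum_{i,j}\|a_{ij}\|^2\Big)^{1/2}\le n\max_{i,j}\|a_{ij}\|.\tag{1}$$
We also have
$$\|a\|=\sup\{\|u_na\|:\ u:X\to M_n\text{ a complete contraction}\}.\tag{2}$$
Indeed, represent $X$ on a Hilbert space, choose vectors $(\xi_j)_{j\le n}$ and $(\zeta_i)_{i\le n}$ that almost norm $a$, and compress from $\operatorname{span}\{\xi_j\}$ to $\operatorname{span}\{\zeta_i\}$.

Let $X$ be a row, column or $OH$ space, and write $a=\sum_l A_l\otimes e_l$ with $(e_l)$ orthonormal. Then $\|a\|^2$ equals, respectively,
$$\Big\|\sum A_lA_l^*\Big\|,\qquad \Big\|\sum A_l^*A_l\Big\|,\qquad \Big\|\sum A_l\otimes\overline{A_l}\Big\|.$$
Each of these is at least $n^{-1}\sum_l\operatorname{tr}(A_l^*A_l)=n^{-1}\sum_{i,j}\|a_{ij}\|^2$. By (1), every Lipschitz map $f$ from such an $X$ into any operator space satisfies
$$L_n(f)\le\sqrt n\,\operatorname{Lip}(f).\tag{3}$$

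## 3. Proof of Theorem 1

The construction combines the shear maps of [AL, GK] with a renorming used in [K2, B].

Let $H$ be the row Hilbert space of dimension $\aleph_0$ if $\omega$ is nontrivial, and of dimension $\aleph_1$ if $\omega(t)=t$. Gauges are subadditive, so $\omega(\|x-y\|)$ is a metric on $H$. Let $\mathcal F$ be the real Lipschitz-free space of this metric, with base point $0$ and canonical map $\delta$. It has the same density as $H$, and
$$\|\delta(x)-\delta(y)\|=\omega(\|x-y\|).$$
We use two published facts.

- If $\omega$ is nontrivial, weakly null sequences in $\mathcal F$ are norm null [K1, Theorem 4.6].
- If $\omega(t)=t$, weakly compact subsets of $\mathcal F$ are separable [GK, Proposition 4.1].

Let $Z=\mathcal F\oplus i\mathcal F$, with norm $\|\mu+i\nu\|=\sup_t\|\mu\cos t+\nu\sin t\|$ and the minimal operator space structure. Since $\omega(t)\ge t$, linearizing the identity of $H$ and complexifying gives a bounded complex-linear map $Q:Z\to H$ with $Q\delta(x)=x$. Put $W=\ker Q$ and
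$$Z_\tau=\{(x,z)\in H\oplus_\infty Z:\ Qz=\tau x\}\qquad(\tau\ge0).$$
Then $Z_0=H\oplus_\infty W$. For $\tau>0$, the space $Z_\tau$ is isomorphic to $Z$ as a Banach space.

Let $Y$ be the $c_0$-sum of countably infinitely many copies of each of $W,Z_1,Z_{1/2},Z_{1/3},\dots$. Let $X=H\oplus_\infty Y$.

**Proof of (a) and (b).** Choose $\tau=1/j\le\varepsilon/n$. Permuting summands gives complete isometries
$$X\cong Z_0\oplus_\infty Y,\qquad Y\cong Z_\tau\oplus_\infty Y.$$
With these identifications, define
$$\Phi(x,w,y)=(x,\,w+\tau\delta(x),\,y).$$
This is a bijection, with inverse $(x,z,y)\mapsto(x,z-\tau\delta(x),y)$. By (1),
$$\tau\|\delta_nx-\delta_nx'\|\le\varepsilon\,\omega(\|x-x'\|)\qquad(x,x'\in M_n(H)).$$
The triangle inequality in $M_n(H\oplus_\infty Z\oplus_\infty Y)$ now gives (a).

Define $\Gamma:H\oplus_\infty Y\to Z_\tau\oplus_\infty Y$ by $\Gamma(x,y)=(x,\tau\delta(x),y)$. For $p=(x,y)$ and $p'=(x',y')$ in $M_n(X)$,
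$$\|\Gamma_np-\Gamma_np'\|=\max\{\|p-p'\|,\ \tau\|\delta_nx-\delta_nx'\|\}.$$
This gives (b).

**Claim.** *For every bounded real-linear $T:H\to Y$ there is an orthonormal sequence $(v_j)$ in $H$ with $\|Tv_j\|\to0$.*

Each summand of $Y$ is real-linearly isomorphic to a subspace of $\mathcal F\oplus\mathcal F$.

In the separable case, let $(e_j)$ be orthonormal. By the first fact, each coordinate of $Te_j$ tends to zero in norm. After passing to a subsequence, there are disjointly supported $y_j\in Y$ with $\|y_j\|\le\|T\|$ and $\|Te_j-y_j\|\le2^{-j}$. Hence
$$\Big\|T\sum_{j\in I}e_j\Big\|\le\|T\|+1$$
for every finite set $I$. Normalized sums over disjoint sets of increasing size give the required sequence.

In the nonseparable case, $H$ is reflexive, so the second fact shows that each coordinate of $T$ has separable range. Thus $T$ has separable range, and countably many real functionals separate the points of this range. Each of them, composed with $T$, vanishes on all but countably many vectors of an orthonormal basis. So $T$ vanishes on uncountably many basis vectors.

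This proves the Claim, and (c) follows because $H\subset X$.

**Proof of (c′).** Let $H^{(k)}$ be $H$ with the matrix norms
$$\|a\|=\sup\{\|u_na\|:\ u:H\to M_k\text{ a complete contraction}\}\qquad(a\in M_n(H)).$$
By (2), these agree with the norms of $H$ up to level $k$. Put
$$Y'=Y\oplus_\infty c_0(H^{(k)}),\qquad X'=H\oplus_\infty Y'.$$
The proof of (a) and (b) applies unchanged. Shifting the summand $H$ into $c_0(H^{(k)})$ gives a complex-linear bijection $X'\to Y'$ that is isometric at level $k$.

Let $T:X'\to Y'$ be an $\mathbb R$-embedding, scaled so that $L_n(T^{-1})=1$. Then $\|T\|\le D_n(T)$. Write $T|_H=(T',T'')$ according to the decomposition of $Y'$, and apply the Claim to $T'$.

The matrix $a^j\in M_n(H)$ with first row $(v_{j+1},\dots,v_{j+n})$ and other rows zero has norm $\sqrt n$, and $\|T'_na^j\|\to0$.

If $w:H\to M_k$ is bounded and real-linear, Bessel's inequality for its $2k^2$ real coordinates gives
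$$\sum_l\|wv_l\|^2\le2k^2\|w\|^2.$$
Apply this to a coordinate of $T''$ followed by a complete contraction into $M_k$. By (1), we get $\|T''_na^j\|\le\sqrt2\,k\|T\|$. Since $\sqrt n\le\|T_na^j\|$, letting $j\to\infty$ gives $\sqrt n\le\sqrt2\,kD_n(T)$. ∎

## 4. Linear approximation and rigidity

Write $\Delta_ag(x)=g(x+a)-g(x)$. The following lemma is a quantitative two-point form of the Hadamard matrix argument of [BC, BC2].

**Lemma 4.** *Let $f:X\to Y$ satisfy $\|f_nx-f_ny\|\le\Omega(\|x-y\|)$ on $M_n(X)$. If $k$ is a power of two and $mk\le n$, then*
$$\|\Delta_af_m(x)-\Delta_af_m(y)\|\le\frac2k\,\Omega(\sqrt k\,\|a\|)\qquad(a,x,y\in M_m(X)).$$

*Proof.* Let $w=[w_{rs}]$ be a $k\times k$ Hadamard matrix and $J$ the $k\times k$ matrix of ones. Then $\|w\|=\sqrt k$ and $\|J\|=k$. Define $P,P'\in M_k(M_m(X))$ by
$$(P_{rs},P'_{rs})=\begin{cases}(x+a,\ x),&w_{rs}=1,\\(y,\ y+a),&w_{rs}=-1.\end{cases}$$
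Then $P-P'=w\otimes a$. With $b=\Delta_af_m(x)$ and $b'=\Delta_af_m(y)$,
$$f_{mk}P-f_{mk}P'=w\otimes\frac{b+b'}2+J\otimes\frac{b-b'}2.$$
This has norm at most $\Omega(\sqrt k\|a\|)$. Interchanging $x$ and $y$ changes only the sign of the second term. Subtracting the two expressions gives $k\|b-b'\|\le2\Omega(\sqrt k\|a\|)$. ∎

**Proposition 5.** *Let $X$ be separable and $f:X\to Y$ Lipschitz. There is a probability measure $\mu$ on $X$ such that*
$$Sa=\lim_{N\to\infty}\int N\Delta_{a/N}f(z)\,d\mu(z)\tag{4}$$
*defines a bounded real-linear map $S:X\to Y$. For all $m\le n$,*
$$L_m(S)\le L_m(f),\qquad L_m(f-S)\le\sqrt{8m/n}\;L_n(f).\tag{5}$$

*Proof.* We use the averaging of Godefroy and Kalton [GK]. Choose $(e_j)$ in $X$ with dense real span and $\sum\|e_j\|<\infty$. Let $t_j$ be independent random variables, uniform on $[0,1]$. Let $\mu$ be the law of $\sum_jt_je_j$, and let $\mu_l$ be the law of $\sum_{j\ne l}t_je_j$.

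The map $\varphi(x)=\int f(x+z)\,d\mu(z)$ is Lipschitz. Integrating first in $t_l$ shows that it has the directional derivative
$$\partial_{e_l}\varphi(x)=\int\big(f(x+z+e_l)-f(x+z)\big)\,d\mu_l(z),$$
which is continuous in $x$. Thus $s\mapsto\varphi(\sum_{l\le d}s_le_l)$ is $C^1$ on every $\mathbb R^d$. The limit (4) therefore exists and is real-linear on the real span of the $e_l$. The maps $a\mapsto N(\varphi(a/N)-\varphi(0))$ are uniformly Lipschitz, so the same holds on all of $X$.

For $z\in X$, let $\hat z\in M_m(X)$ have all entries equal to $z$. For $a\in M_m(X)$,
$$S_ma=\lim_N\int N\Delta_{a/N}f_m(\hat z)\,d\mu(z).$$
This proves the first inequality in (5).

Choose a power of two $k$ with $n/(2m)<k\le n/m$. For $x\in M_m(X)$,
$$\Delta_af_m(x)-N\Delta_{a/N}f_m(\hat z)=\sum_{r=0}^{N-1}\Big(\Delta_{a/N}f_m(x+ra/N)-\Delta_{a/N}f_m(\hat z)\Big).$$
By Lemma 4, the right side has norm at most
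$$2k^{-1/2}L_n(f)\|a\|\le\sqrt{8m/n}\,L_n(f)\|a\|.$$
Integrating and letting $N\to\infty$ proves the second inequality. ∎

**Proof of Theorems 2(a) and 3(a).** Suppose that $\gamma=\sqrt{8m/n}\,D_n(f)<1$. By (5),
$$\|S_ma\|\ge\|\Delta_af_m(0)\|-L_m(f-S)\|a\|\ge\frac{1-\gamma}{L_n(f^{-1})}\|a\|.$$
Hence $S$ is an $\mathbb R$-embedding, and
$$D_m(S)\le\frac{D_n(f)}{1-\sqrt{8m/n}\,D_n(f)}.$$

Suppose also that $f$ is onto, and let $y\in Y$. The map $x\mapsto f^{-1}(y+f(x)-Sx)$ is $\gamma$-Lipschitz, and its fixed point satisfies $Sx=y$. So $S$ is onto.

Taking $m=1$ proves Theorem 3(a). Fixing $m$ and taking $f=f^n$ with $n$ large proves Theorem 2(a). ∎

**Proof of Theorem 3(c).** Both spaces are separable. Apply Proposition 5 to $f$ and $f^{-1}$, obtaining $S$ and $T$ respectively. Put
$$\alpha=\sqrt{8/n}\,L_n(f),\qquad\beta=\sqrt{8/n}\,L_n(f^{-1}),\qquad\gamma=\alpha\beta<1/5.$$
Whenever $b=\Delta_af(x)$, (5) gives
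$$\|b-Sa\|\le\alpha\|a\|,\qquad\|a-Tb\|\le\beta\|b\|.\tag{6}$$
In particular, $\|a-Tb\|\le\beta\|Sa\|+\gamma\|a\|$. Apply this to the pair $(a/N,\Delta_{a/N}f(z))$, multiply by $N$, and use (4). This gives
$$\|a-TSa\|\le\beta\|Sa\|+\gamma\|a\|.\tag{7}$$
Thus $(1-\gamma)\|a\|\le(\|T\|+\beta)\|Sa\|$, so $S$ is bounded below and has closed range.

Give $Y$ the equivalent real norm $|b|=\|Tb\|+3\beta\|b\|$. For $b\in Y$, choose $a$ with $b=\Delta_af(0)$. By (6) and (7),
$$\|T(b-Sa)\|\le\|Tb-a\|+\|a-TSa\|\le2\beta\|b\|+2\gamma\|a\|.$$
Since $\|a\|\le\|Tb\|+\beta\|b\|$, we obtain
$$|b-Sa|\le2\beta\|b\|+5\gamma\|a\|\le5\gamma\|Tb\|+(2+5\gamma)\beta\|b\|\le\frac{2+5\gamma}{3}\,|b|.$$
The last constant is less than one, so Riesz's lemma gives $SX=Y$. ∎

**Proof of Theorem 2(b).** We use invariant means, as in [BL, Chapter 7]. Let $(f^n:X\to Y^*)$ be an a.c. coarse embedding. Subdividing segments gives a constant $L$, independent of $n$, with
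$$\|f^n_nx-f^n_ny\|\le L\|x-y\|+L.$$
There is also $r>0$ such that, for every $n$, $\|\Delta_af^n_n(0)\|\ge1$ whenever $\|a\|=r$.

Fix $m$. Choose a power of two $k$ with $2L(\sqrt k\,r+1)/k\le1/2$, and put $f=f^{mk}$. Fix an invariant mean on the abelian group $X$. Let $Ta\in Y^*$ be the weak\* mean of the bounded function $z\mapsto\Delta_af(z)$. The identity
$$\Delta_{a+a'}f(z)=\Delta_af(z+a')+\Delta_{a'}f(z)$$
shows that $T$ is additive.

For $a\in M_m(X)$, the matrix $T_ma$ is the mean of $z\mapsto\Delta_af_m(\hat z)$. Closed balls of $M_m(Y^*)$ are convex and entrywise weak\* closed, so they are stable under taking means. Hence $\|T_ma\|\le L\|a\|+L$. Replacing $a$ by $Na$ and letting $N\to\infty$ gives $\|T_ma\|\le L\|a\|$. So $T$ is continuous and real-linear.

By Lemma 4 and the same property of balls, $\|T_ma-\Delta_af_m(0)\|\le1/2$ when $\|a\|=r$. Therefore $D_m(T)\le2Lr$, a bound independent of $m$. ∎

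## 5. Separable embeddings with distortion $16\sqrt n$

In this section $H$ is real $\ell_2$, with coordinate projections $P_k$ and $P_0=0$. The space $E$ is a finite-dimensional real normed space. Put
$$t_k(z)=\|z-P_{k-1}z\|,\qquad\theta(t)=\min\{1,\max\{0,t-1\}\}.$$
These functions are $1$-Lipschitz, and $t_k(z)$ decreases to $0$ as $k\to\infty$.

Call a set of $E$-valued maps *thin* if it is countable and compact for pointwise convergence. Closed subsets and finite sums of thin sets are thin. We also use the following observation.

> $(*)$ Let $(\mathcal A_i)$ be a countable family of thin sets. Suppose that for every $z$ and $\varepsilon>0$, only finitely many $\mathcal A_i$ contain a map $g$ with $\|g(z)\|>\varepsilon$. Then $\{0\}\cup\bigcup_i\mathcal A_i$ is thin.

Indeed, every neighbourhood of $0$ contains all but finitely many $\mathcal A_i$.

Aharoni's embedding into $c_0$ [A] uses a null sequence of Lipschitz functions to detect one increment at a time. We need a thin set that approximates many increments of a linear map simultaneously. Its Lipschitz constant must be independent of the number of increments, of the precision, and of $E$.

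**Lemma 6.** *For $0<\eta<1$ there is a thin set $\mathcal B$ of $5$-Lipschitz maps $B_H\to B_E$, all vanishing on $\eta B_H$, with the following property. For every linear contraction $u:H\to E$, some $b\in\mathcal B$ satisfies $\sup_{z\in B_H}\|b(z)-uz\|\le6\eta$.*

*Proof.* Bessel's inequality, applied to coordinates of $E$, gives a constant $K_E$ such that $\sum_s\|vz_s\|^2\le K_E$ for all linear contractions $v:H\to E$ and all orthonormal families $(z_s)$. Put $r_0=\lfloor K_E/\eta^2\rfloor+1$.

For each $i$, fix a finite $\eta2^{-i}$-net $V_i$ of $B_E$ containing $0$. Let $\mathcal T_k$ be the finite set of maps
$$z\mapsto\theta(t_k(z)/\eta)\sum_{i\le k}z_iv_i\qquad(v_i\in V_i).$$
They all vanish on $\eta B_H$. At a fixed $z$, they all vanish once $k$ is large. By $(*)$, the set $\mathcal T=\bigcup_k\mathcal T_k$, which contains $0$, is thin. Let $\mathcal B$ consist of those sums of $r_0$ members of $\mathcal T$ that are $5$-Lipschitz on $B_H$ and map $B_H$ into $B_E$. These conditions are closed, so $\mathcal B$ is thin.

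Given $u$, choose $M\ge1$ with $\|u-uP_M\|\le\eta$. Define a linear map $v$ by choosing $ve_i\in V_i$ within $\eta2^{-i}$ of $(1-\eta)ue_i$ for $i\le M$, and setting $ve_i=0$ for $i>M$. Then $\|v\|\le1$ and $\|v-u\|\le3\eta$.

Define $0=k_0<k_1<\dots<k_r=M$ as follows. Let $k_s$ be the least $k\in(k_{s-1},M]$ with $\|v(P_k-P_{k_{s-1}})\|>\eta$, or $M$ if there is none. Put $\Pi_s=P_{k_s}-P_{k_{s-1}}$. Since $\|v\Pi_s\|>\eta$ for $s<r$, we have $r\le r_0$. By minimality,
$$\|v(P_{k_s-1}-P_{k_{s-1}})\|\le\eta\qquad(1\le s\le r).$$

Let $z\in B_H$ and $\tau>0$, and let $c_1,\dots,c_r$ be real numbers with $c_s=0$ whenever $t_{k_s}(z)>\tau$. We claim that
$$\Big\|\sum_sc_s\,v\Pi_sz\Big\|\le(\eta+\tau)\max_s|c_s|.\tag{8}$$
If $\sigma$ is the first index with $c_\sigma\ne0$, then
$$\sum_sc_s\Pi_sz=c_\sigma(P_{k_\sigma-1}-P_{k_{\sigma-1}})z+w,\qquad\|w\|\le t_{k_\sigma}(z)\max_s|c_s|.$$
Applying $v$ proves (8).

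Now put
$$\theta_s(z)=\theta(t_{k_s}(z)/\eta),\qquad b(z)=\sum_{s=1}^r\theta_s(z)\,v\Pi_sz.$$
The $s$-th term belongs to $\mathcal T_{k_s}$, and $\|b(z)\|\le\|z\|$. Applying (8) with $c_s=1-\theta_s(z)$ and $\tau=2\eta$ gives $\|b(z)-vz\|\le3\eta$. Hence $\|b(z)-uz\|\le6\eta$.

For $z,z'\in B_H$ with $\|z-z'\|\le\eta$, write
$$b(z')-b(z)=v\sum_s\theta_s(z')\Pi_s(z'-z)+\sum_s\big(\theta_s(z')-\theta_s(z)\big)v\Pi_sz.$$
The first term has norm at most $\|z-z'\|$. The coefficients in the second term have modulus at most $\|z-z'\|/\eta$, and they vanish when $t_{k_s}(z)>3\eta$. By (8), that term has norm at most $4\|z-z'\|$. Since $B_H$ is convex, $b$ is $5$-Lipschitz. Thus $b\in\mathcal B$. ∎

**Lemma 7.** *For $N\in\mathbb N$ and $0<\varepsilon<1$ there is a thin set $\mathcal G$ of $15$-Lipschitz maps $H\to E$ with the following property. Given a linear contraction $u:H\to E$, a set $\Sigma\subset H$ of at most $N$ points, and $d>0$, some $g\in\mathcal G$ satisfies*
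$$\|g(y)-g(y')-u(y-y')\|\le\varepsilon d\qquad\text{for all }y,y'\in\Sigma\text{ with }\|y-y'\|\le d.$$

*Proof.* Put $\Lambda=32^{N^2}$ and $\eta=\varepsilon/(120\Lambda)$, and take $\mathcal B$ from Lemma 6.

*Cutoffs.* For $k\ge1$ and $c\in k^{-1}\mathbb Z^k\subset H$, let
$$\chi_{k,c}(z)=\min\{\theta(t_k(z)),\ 1-\theta(\|z-c\|/5)\}.$$
Also let $\chi_{0,0}(z)=1-\theta(\|z\|/5)$. Each $\chi_{k,c}$ is $1$-Lipschitz and vanishes when $\|z-c\|\ge10$.

At any given $z$, only finitely many of these functions are nonzero. Indeed, only finitely many $k$ satisfy $t_k(z)>1$, and for each such $k$ only finitely many $c$ are within distance $10$ of $z$.

For every $x\in H$ there is a pair $(k,c)$ with
$$\|x-c\|\le4\quad\text{and}\quad\chi_{k,c}=1\text{ on }x+B_H.\tag{9}$$
To see this, let $k\ge0$ be least with $\|x-P_kx\|\le3$. If $k=0$, take $c=0$. Otherwise $t_k(x)>3$, so $t_k>2$ on $x+B_H$. In this case take $c\in k^{-1}\mathbb Z^k$ within distance $1$ of $P_kx$.

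*The thin set.* For $b\in\mathcal B$, define
$$h_{k,c,b}(z)=10\,\chi_{k,c}(z)\,b\big((z-c)/10\big)$$
on $c+10B_H$, and set $h_{k,c,b}=0$ elsewhere. This map is bounded by $10$ and is $(10+5)$-Lipschitz. It vanishes on $\eta B_H$: for $k\ge1$ the cutoff vanishes there, and for $k=0$ the factor involving $b$ does.

For $\rho\in\{2^j:j\in\mathbb Z\}$, put $h^\rho_{k,c,b}(z)=\rho\,h_{k,c,b}(z/\rho)$. Each set
$$\mathcal H_{\rho,k,c}=\{h^\rho_{k,c,b}:b\in\mathcal B\}$$
is a continuous image of $\mathcal B$, hence thin.

Fix $z$. The values $h^\rho_{k,c,b}(z)$ have norm at most $10\rho$, and they vanish when $\rho\ge\|z\|/\eta$. For each fixed $\rho$, they vanish for all but finitely many $(k,c)$. So $(*)$ shows that $\mathcal H=\{0\}\cup\bigcup\mathcal H_{\rho,k,c}$ is thin. Let $\mathcal G$ be the thin set of those sums of $N$ members of $\mathcal H$ that are $15$-Lipschitz.

*Approximation.* Let $u,\Sigma,d$ be given, and choose $b\in\mathcal B$ within $6\eta$ of $u$ on $B_H$. Choose $j\in\mathbb Z$ with $\rho_0=2^j\in[d,2d)$. There are fewer than $N^2$ positive distances between points of $\Sigma$. So for some $\rho=32^i\rho_0$ with $0\le i<N^2$, none of them lies in $(\rho,32\rho]$. Note that $d\le\rho\le\Lambda d$.

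The relation $\|y-y'\|\le\rho$ is then an equivalence relation on $\Sigma$, and different classes are more than $32\rho$ apart. In each class choose a point $x$, and choose $(k,c)$ satisfying (9) for $x/\rho$. Let $g$ be the sum, over the classes, of the corresponding maps $h^\rho_{k,c,b}$.

The summands are supported in the balls $x+14\rho B_H$, which are more than $4\rho$ apart. Thus $g$ is locally $15$-Lipschitz, hence $15$-Lipschitz. So $g\in\mathcal G$.

If $y$ belongs to the class of $x$, then $g(y)=10\rho\,b\big((y-\rho c)/(10\rho)\big)$. Therefore
$$\|g(y)-u(y-\rho c)\|\le60\eta\rho\le\varepsilon d/2.$$
Points of $\Sigma$ at distance at most $d$ lie in the same class, so the lemma follows. ∎

**Proof of Theorem 3(b).** Apply Lemma 7 with $E=M_n$, regarded as a real space, and with $N=2n^2$ and $\varepsilon=1/(16n)$. Call the resulting countable compact space $\mathcal G_n$. Put
$$A=\Big(\bigoplus_nC(\mathcal G_n,M_n)\Big)_{c_0}.$$
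This is a separable $C^*$-algebra.

For each $n$, choose a finite set $I_n$ of real norm-one functionals that norms $M_n$ within a factor $2$. These give an $\mathbb R$-embedding of $A$ into $C(K,\mathbb R)$, where $K$ is the one-point compactification of $\bigsqcup_n\mathcal G_n\times I_n$. The space $K$ is countable and compact. By [PS], every infinite-dimensional closed subspace of $C(K,\mathbb R)$ therefore contains an isomorphic copy of $c_0$. So $\ell_2$ does not $\mathbb R$-embed into $A$.

Let $X$ be $R$, $C$ or $OH$, and identify its underlying real space with $H$. Define
$$f:X\to C(\mathcal G_n,M_n)\subset A,\qquad f(x)(g)=g(x).$$
Then $\operatorname{Lip}(f)\le15$, so $L_n(f)\le15\sqrt n$ by (3).

Let $x\ne y$ in $M_n(X)$, and let $u:X\to M_n$ be a complete contraction. Apply Lemma 7 to the set of entries of $x$ and $y$, with $d=\|x-y\|$. By (1), the resulting $g\in\mathcal G_n$ satisfies
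$$\|f_nx-f_ny\|\ge\|g_nx-g_ny\|\ge\|u_n(x-y)\|-\tfrac1{16}\|x-y\|.$$
Taking the supremum over $u$ and using (2) gives $L_n(f^{-1})\le16/15$. Hence $D_n(f)\le16\sqrt n$. ∎

## 6. Sharpness for bijections

We use the following two results of [O]. Recall that an operator is *completely continuous* if it maps weakly null sequences to norm null sequences.

1. ([O, Sections 2–6].) There are:
   - a separable real Hilbert space $M=U\oplus_2V$ with $V=\ell_2$;
   - a bi-Lipschitz bijection $h:M\to U$ with $h(0)=0$;
   - a separable weakly sequentially complete Banach space $E$, and a Lipschitz map $\delta:M\to E$ with $\delta(0)=0$;
   - a completely continuous operator $q:E\to U$ with $q\delta=h-\pi_U$.

2. ([O, Section 2].) For any completely continuous operator $q$ on a weakly sequentially complete real Banach space $E$, the space
$$Z_q=\Big\{s\in E^{\mathbb N}:\ \sum_i2^{-i}\|s_i\|<\infty,\ \ qs_i\to0\Big\},$$
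with norm $\max\{\sum_i2^{-i}\|s_i\|,\ \sup_i\|qs_i\|\}$, contains no isomorphic copy of $c_0(\ell_2)$.

**Proof of Theorem 3(d).** Complexify the spaces and $q$, and let $h$ and $\delta$ act separately on real and imaginary parts. The listed properties are preserved. Give $M,U,V$ their row structures.

Let $\mathcal E$ be the $\ell_1$-sum of copies of $E$ with weights $2^{-i}$, equipped with the minimal operator space structure. Make $Y=Z_q$ an operator space through the embedding
$$s\mapsto(s,(qs_i)_i)\in\mathcal E\oplus_\infty c_0(U).$$
Put $X=Y\oplus_\infty c_0(V)$. Both spaces are separable. They are not real-linearly isomorphic, because only $X$ contains $c_0(\ell_2)$.

We use the triangular map of [O]:
$$f(s,v)=(s_i+\delta(x_i))_i,\qquad x_i=(qs_i,v_i)\in M.$$
It satisfies $q(f(s,v)_i)=h(x_i)$. Its inverse is
$$f^{-1}(z)=\big((z_i-\delta(x_i))_i,\ (\pi_Vx_i)_i\big),\qquad x_i=h^{-1}(qz_i),$$
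because $q(z_i-\delta(x_i))=\pi_Ux_i$.

The linear maps $(s,v)\mapsto(qs_i,v_i)\in M$ and $z\mapsto qz_i\in U$ have cb-norm at most $2$. Every nonlinear term in the formulas above is a fixed Lipschitz function of one of these linear maps, whose values lie in row spaces. Thus (3) applies to each such term.

Consequently, there is a constant $K$ such that each coordinate of the $c_0(U)$ and $c_0(V)$ components of $f$ and $f^{-1}$ has $L_n\le K\sqrt n$. The $\mathcal E$ component is a complete contraction plus a series whose $i$-th term has $L_n\le2^{-i}K\sqrt n$. Taking suprema in the first case and summing in the second gives
$$L_n(f),\ L_n(f^{-1})\le1+K\sqrt n.$$
Hence $D_n(f)=O(n)$. ∎
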